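\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sres}{\operatorname{Sres}}
\newcommand{\PSres}{\operatorname{PSres}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathbf h}

\title{Subresultants of $(x-\alpha)^m$ and $(x-\beta)^n$:\\ a proof by change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostan, D'Andrea, Krick, Szanto and Valdettaro showed that the Bernstein
coefficients of a subresultant of $(x-\alpha)^m$ and $(x-\beta)^n$ are, up to
an explicit common factor, the maximal minors of a binomial Hankel matrix. We
give a short proof, which consists in writing one determinant in two bases. We
also derive their product formula for these minors without hypergeometric
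summation.
\end{abstract}

\section{Introduction}

Consider polynomials $f,g$ of degrees $m,n$ over a field $\K$, and an integer
$d$ with $0\le d<\min\{m,n\}$. To a polynomial $p=\sum_k p_kx^k$ of degree less
than $m+n-d$, attach the row
\[
\rho(p):=\big(p_{m+n-d-1},\ \dots,\ p_{d+1},\ p(x)\big)
\]
of length $m+n-2d$. The \emph{subresultant of order $d$} of $f$ and $g$ is the
determinant
\begin{equation}\label{srs}
\Sres_d(f,g):=\det\big(\rho(x^{n-d-1}f),\dots,\rho(f),\,
\rho(x^{m-d-1}g),\dots,\rho(g)\big),
\end{equation}
with the rows listed from top to bottom. It is a polynomial of degree at most
$d$, and its coefficient of $x^d$ is the \emph{principal subresultant}
$\PSres_d(f,g)$.

When the roots of $f$ and $g$ are simple, Sylvester \cite{Syl53} expressed
$\Sres_d(f,g)$ as a sum over subsets of the roots; an elementary proof is given
in \cite{DHKS07}. These sums have differences of roots in their denominators,
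and their extensions to multiple roots \cite{DKS13,DKSV19} are considerably
more involved. For $f=(x-\alpha)^m$ and $g=(x-\beta)^n$, however, Bostan,
D'Andrea, Krick, Szanto and Valdettaro \cite{BDKSV17} found a compact formula.
The purpose of this note is to give a simpler proof of it.

To state the formula, put $c:=m+n-2d-1$ and let $H$ be the $d\times(d+1)$
Hankel matrix with entries
\[
h_{i,j}:=\binom{c}{m-i-j},\qquad 1\le i\le d,\quad 0\le j\le d,
\]
where $\binom ck=0$ unless $0\le k\le c$. Call its columns $\h_0,\dots,\h_d$,
and let $q_j=q_j(m,n,d)\in\Z$ be the determinant that remains when $\h_j$ is
removed. Empty determinants are equal to $1$. The main result of
\cite{BDKSV17} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BDKSV17}}]\label{main}
For any field $\K$, any $\alpha,\beta\in\K$ and any integers $m,n,d$ with
$0\le d<\min\{m,n\}$,
\begin{multline*}
\Sres_d\big((x-\alpha)^m,(x-\beta)^n\big)\\
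=(-1)^{\binom d2}(\alpha-\beta)^{(m-d)(n-d)}
\sum_{j=0}^d q_j\,(x-\alpha)^j(x-\beta)^{d-j}.
\end{multline*}
\end{theorem}

A companion result, which we also reprove, evaluates the minors.

\begin{theorem}[{\cite[Theorem 1.2]{BDKSV17}}]\label{minors}
If $0<d<\min\{m,n\}$ and $1\le j\le d$, then in $\Q$
\[
q_0=(-1)^{\binom d2}\prod_{i=1}^d\frac{(i-1)!\,(c+i-1)!}{(m-i-1)!\,(n-i)!},
\qquad
q_j=\frac{\binom dj\binom{n-d+j-1}{j}}{\binom{m-1}{j}}\,q_0 .
\]
\end{theorem}

The two theorems together yield the formula of
\cite[Proposition 3.3]{BDKSV17},
\begin{equation}\label{psres}
\PSres_d\big((x-\alpha)^m,(x-\beta)^n\big)
=(\alpha-\beta)^{(m-d)(n-d)}\prod_{i=1}^d\frac{(i-1)!\,(c+i)!}{(m-i)!\,(n-i)!}.
\end{equation}

We know of two earlier approaches to Theorem~\ref{main}. Both first determine
the subresultant up to a scalar, and then compute the scalar separately. In
\cite{BDKSV17}, the sum in Theorem~\ref{main} is shown to be a combination of
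$f$ and $g$ with cofactors of small degree. By a uniqueness lemma it is then
proportional to the subresultant, provided that the principal subresultant is
non-zero. This proviso and the scalar are obtained by evaluating two binomial
determinants, of sizes $m-d$ and $d$, with a formula of Ostrowski \cite{Ost64}.
The resulting products of factorials cancel at the end. Later, Bostan, Krick,
Szanto and Valdettaro \cite{BKSV20} gave an equivalent formula in terms of a
Jacobi polynomial. Their proof uses the Jacobi differential equation and the
same uniqueness lemma, and it takes the normalization \eqref{psres} from
\cite{BDKSV17}.

Our proof gives the sum and the scalar at the same time. We write the
subresultant as the determinant of $m+n-d$ polynomials in a new variable $t$,
and pass to the Bernstein basis built on $t-\alpha$ and $t-\beta$. The rows
that come from $f$ and $g$ turn into unit vectors, and what is left is a
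$d\times d$ determinant whose expansion is the sum in Theorem~\ref{main}. Only
elementary properties of determinants and the binomial theorem are used. There
is no uniqueness lemma, and no binomial determinant has to be evaluated or
shown to be non-zero. For Theorem~\ref{minors}, one triangular row
transformation reduces all the $q_j$ to Vandermonde determinants. This
dispenses with the Pfaff--Saalsch\"utz identity, which \cite{BDKSV17} uses for
$j>0$.

Several ingredients are borrowed. Lemma~\ref{border} is, up to the order of
rows and columns, Lemma~1 of D'Andrea, Hong, Krick and Szanto \cite{DHKS07},
who multiply the same matrix by Vandermonde matrices to treat simple roots.
Lemma~\ref{bern} is a case of the classical formula for the determinant of a
symmetric power. The device of expanding $(\alpha-\beta)^c$ in powers of the
two linear factors comes from \cite[Proposition 3.4]{BDKSV17}, and subresultant
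matrices in Bernstein bases are familiar in numerical work, see for instance
\cite{BWY17}. Lemma~\ref{allq} is a special case of Ostrowski's evaluation, and
we prove it by a standard reduction to the Vandermonde determinant (see
\cite[Section 2.1]{Kra99}). What we contribute is the observation that a single
change of basis proves Theorem~\ref{main}. All the lemmas are proved below.

Section~\ref{s2} deals with Theorem~\ref{minors}. Section~\ref{s3} proves
Theorem~\ref{main}, without any use of Section~\ref{s2}, and ends with the
derivation of \eqref{psres}.

\section{Proof of Theorem~\ref{minors}}\label{s2}

We work over $\Q$ and compute all the minors at once. For $0\le j\le d$ set
\[
y_j:=m-1-j,\qquad w_j:=(m-1-j)!\,(n-d-1+j)!.
\]

\begin{lemma}\label{allq}
If $0<d<\min\{m,n\}$ and $0\le j\le d$, then
\[
q_j=(-1)^{\binom d2}\binom dj\,
\frac{w_j}{w_0w_1\cdots w_d}\,\prod_{i=1}^d(i-1)!\,(c+i-1)!.
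\]
\end{lemma}

\begin{proof}
Multiply $H$ on the left by the upper unitriangular matrix that replaces row
$i$ with the sum of $\binom{d-i}{k}$ times row $i+k$, for $0\le k\le d-i$. The
maximal minors do not change. By comparing coefficients in
$(1+z)^{d-i}(1+z)^c=(1+z)^{c+d-i}$, the new $(i,j)$ entry is
\[
\binom{c+d-i}{m-i-j}=\frac{(c+d-i)!}{w_j}\;y_j(y_j-1)\cdots(y_j-i+2).
\]
The last product has $i-1$ factors, and both sides vanish if $m-i-j<0$.

Take the factor $(c+d-i)!$ out of row $i$ and the factor $1/w_j$ out of column
$j$. Row $i$ then lists the values at $y_0,\dots,y_d$ of a monic polynomial of
degree $i-1$. Deleting column $j$ therefore leaves the Vandermonde determinant
\[
\prod_{\substack{0\le k<l\le d\\ k,l\ne j}}(y_l-y_k)
=(-1)^{\binom d2}\frac{1!\,2!\cdots d!}{j!\,(d-j)!}
=(-1)^{\binom d2}\binom dj\prod_{i=1}^d(i-1)!.
\]
Here we used that $\prod_{0\le k<l\le d}(l-k)=1!\,2!\cdots d!$, and that the
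pairs containing $j$ contribute $j!\,(d-j)!$ to this product. Restoring the row
and column factors gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
Since $w_1\cdots w_d=\prod_{i=1}^d(m-i-1)!\,(n-i)!$, the case $j=0$ of
Lemma~\ref{allq} is the formula for $q_0$. The lemma also gives
$q_j/q_0=\binom dj\,w_j/w_0$, and $w_j/w_0=\binom{n-d+j-1}{j}\big/\binom{m-1}{j}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

Both sides of the identity are polynomials in $\alpha,\beta,x$ with integer
coefficients. So we may take $\alpha,\beta,x$ to be indeterminates and work
over the field $F:=\Q(\alpha,\beta,x)$. Let $t$ be a further variable, and put
\[
U:=t-\alpha,\qquad V:=t-\beta,\qquad \delta:=\alpha-\beta=V-U.
\]
We use two lists of $k$ polynomials in $F[t]$, both empty when $k=0$:
\[
T_k:=(t^{k-1},\dots,t,1),\qquad B_k:=(U^{k-1},U^{k-2}V,\dots,V^{k-1}).
\]
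For a list $P$ of $k$ polynomials of degree less than $k$ in $t$, we write
$[P]$ for the determinant whose rows are their coordinates in the basis $T_k$.
A polynomial multiplies a list term by term, and commas denote concatenation of
lists.

\begin{lemma}\label{border}
If $f,g$ have degrees $m,n$ and $0\le d<\min\{m,n\}$, then
\[
\Sres_d(f,g)=\big[\,f(t)\,T_{n-d},\ g(t)\,T_{m-d},\ (x-t)\,T_d\,\big].
\]
\end{lemma}

\begin{proof}
For each $k\ge1$, add $x^k$ times the column of $t^k$ to the last column, which
then lists the values of the polynomials at $t=x$. Move this column to the left
of the columns of $t^d,\dots,t$, at the cost of a sign $(-1)^d$. The matrix is
now block triangular. Its first diagonal block is the matrix in \eqref{srs}.
The second is triangular of size $d$ with $-1$ on the diagonal, and so cancels
the sign.
\end{proof}

\begin{lemma}\label{bern}
For every $k\ge0$ we have $[B_k]=\delta^{\binom k2}$. In particular, $B_k$ is a
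basis of the polynomials of degree less than $k$.
\end{lemma}

\begin{proof}
Since $U^{k-1-i}V^i=U^{k-1-i}(U+\delta)^i$, the matrix of $B_k$ in the basis
$(U^{k-1},\dots,U,1)$ is triangular with diagonal
$1,\delta,\dots,\delta^{k-1}$. The matrix of this basis in $T_k$ is
unitriangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the subresultant in the statement. Write
\[
u:=x-\alpha,\quad v:=x-\beta,\quad a:=n-d,\quad b:=m-d,\quad r:=a+b+d.
\]
As $a+b=c+1$ and $\delta\,(x-t)=uV-vU$, we have
\[
W:=\delta^{a+b}(x-t)=(V-U)^c\,(uV-vU).
\]
We compute the determinant $D:=[\,U^mB_a,\ V^nB_b,\ WB_d\,]$ in two ways.

First, replacing $T_k$ with $B_k$ in one block of Lemma~\ref{border} multiplies
the determinant by $[B_k]$, and replacing $x-t$ with $W$ multiplies it by
$\delta^{d(a+b)}$. By Lemma~\ref{bern},
\begin{equation}\label{first}
D=\delta^{\binom a2+\binom b2+\binom d2+d(a+b)}\,S=\delta^{\binom r2-ab}\,S.
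\end{equation}

Second, we use the basis $B_r$. Its first $a$ elements are $U^mB_a$, its last
$b$ elements are $V^nB_b$, and those in between are $U^{m-i}V^{a+i-1}$ for
$i=1,\dots,d$. If $M$ is the $d\times d$ matrix of coordinates of $WB_d$ on
these middle elements, then
\begin{equation}\label{second}
D=[B_r]\,\det\begin{pmatrix}I_a&0&0\\0&0&I_b\\ *&M&*\end{pmatrix}
=\delta^{\binom r2}(-1)^{bd}\det M.
\end{equation}
Comparing \eqref{first} with \eqref{second} gives
$S=(-1)^{bd}\,\delta^{ab}\det M$.

The rows of $M$ belong to the polynomials
$U^{j-1}V^{d-j}(V-U)^c(uV-vU)$, in the order $j=d,\dots,1$. By the binomial
theorem, the coordinate of such a polynomial on $U^{m-i}V^{a+i-1}$ is
\[
(-1)^{m+1-i-j}\,(u\,h_{i,j-1}+v\,h_{i,j}).
\]
Taking these signs out of the rows and columns of $M$ contributes
$(-1)^{(m+1)d}$. This cancels $(-1)^{bd}$, because $(m+1)d-bd=d(d+1)$ is even.
Reversing the order of the rows contributes $(-1)^{\binom d2}$. After
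transposing, we get
\[
S=(-1)^{\binom d2}\delta^{ab}\,
\det\big(u\h_0+v\h_1,\ u\h_1+v\h_2,\ \dots,\ u\h_{d-1}+v\h_d\big).
\]
Expand by linearity in the columns. A term that takes the $v$-part of one
column and the $u$-part of the next has two proportional columns, and vanishes.
Each remaining term takes the $u$-part of the first $j$ columns and the
$v$-part of the others, for some $0\le j\le d$. It omits exactly $\h_j$, and so
equals $q_j\,u^jv^{d-j}$. Hence
$S=(-1)^{\binom d2}\delta^{ab}\sum_{j=0}^dq_j\,u^jv^{d-j}$, as claimed.
\end{proof}

Finally, we derive \eqref{psres}. By Theorem~\ref{main}, the principal
subresultant is $(-1)^{\binom d2}\delta^{ab}\sum_jq_j$. Theorem~\ref{minors}
and a comparison of the coefficients of $z^d$ in
$(1-z)^{-a}(1-z)^{-b}=(1-z)^{-c-1}$ give
\[
\sum_{j=0}^dq_j
=\frac{q_0}{\binom{m-1}{d}}\sum_{j=0}^d\binom{a+j-1}{j}\binom{b+d-j-1}{d-j}
=q_0\,\frac{\binom{c+d}{d}}{\binom{m-1}{d}}
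=q_0\prod_{i=1}^d\frac{c+i}{m-i}.
\]
(The same convolution is used in \cite{BKSV20}.) Inserting the value of $q_0$
yields \eqref{psres}.

\end{document}
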